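# Hopf orders of twisted group algebras and of simple Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Drinfeld twist of a finite group algebra has a Hopf order over a number ring. In particular, the twist must become trivial modulo the Fitting subgroup. We then show that a simple weakly group-theoretical Hopf algebra with a Hopf order is the group algebra of a simple group or its dual. Finally, for every prime $p$ we construct a semisolvable Hopf algebra of $p$-power dimension with no Hopf order. This settles four questions of Cuadra and Meir, and a fifth in the weakly group-theoretical case. The basic obstruction comes from the projective scalar property of Eisele, Geline, Kessar and Linckelmann.

## 1. Introduction

Larson [La] proved that a complex semisimple Hopf algebra with a Hopf order over a number ring satisfies Kaplansky's sixth conjecture. Cuadra and Meir [CM1] discovered that such orders need not exist. They asked the following questions. The first four are Questions 5.1–5.4 of [CM2], and the last is from the introduction of [CM3].

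* **Q1.** Let $J$ be a nontrivial twist of $\mathbb CG$ arising from an abelian subgroup, with $(\mathbb CG)^J$ simple. Can $(\mathbb CG)^J$ have a Hopf order?
* **Q2.** Can a nontrivial simple semisimple Hopf algebra have a Hopf order?
* **Q3.** Does every lower-semisolvable semisimple Hopf algebra have a Hopf order?
* **Q4.** Is the existence of a Hopf order preserved by extensions?
* **Q5.** Up to gauge equivalence, is every Hopf order of a twisted group algebra a Hopf order $X$ of the group algebra with $J^{\pm1}\in X\otimes X$?

**Previous results.** Non-existence was proved for the Galindo–Natale Hopf algebras in [CM1], for certain twists of alternating and symmetric groups in [CM2], and for a twist of $\mathrm{PSL}_{2n+1}(q)$ in [CM3]. Carnovale, Cuadra and Masut [CCM] treated the twists of $\mathrm{PSL}_2(q)$ and of the Suzuki groups that arise from abelian subgroups. Using the classification of finite simple groups, they deduced that every nonabelian simple group has *at least one* twist with no Hopf order. See also [Ma]. In the positive direction, [CM3] constructs orders when a Lagrangian factor of the twisting subgroup lies in a normal abelian subgroup.

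**Conventions.** Let $\bar{\mathbb Z}$ be the ring of all algebraic integers. A complex Hopf algebra has a Hopf order over some number ring if and only if it has one over $\bar{\mathbb Z}$. By the Nullstellensatz, a $\bar{\mathbb Q}$-form of a finite-dimensional complex Hopf algebra is unique. We therefore work over $\bar{\mathbb Q}$. Orders are over $\bar{\mathbb Z}$ unless stated otherwise.

A *twist* of $KG$ is a unit $J\in KG\otimes KG$ with
$$(\Delta\otimes\mathrm{id})(J)(J\otimes1)=(\mathrm{id}\otimes\Delta)(J)(1\otimes J),\qquad(\varepsilon\otimes\mathrm{id})(J)=(\mathrm{id}\otimes\varepsilon)(J)=1 .$$
The Hopf algebra $(KG)^J$ has coproduct $\Delta^J(h)=J^{-1}\Delta(h)J$ and triangular structure $R=J_{21}^{-1}J$. For a unit $x$ with $\varepsilon(x)=1$, the *gauge equivalent* twist is $J^x=\Delta(x)J(x^{-1}\otimes x^{-1})$. Conjugation by $x$ is an isomorphism $(KG)^J\to(KG)^{J^x}$. We call $J$ *trivial* if it is gauge equivalent to $1\otimes1$.

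For $K$ algebraically closed of characteristic zero, gauge classes of twists correspond to conjugacy classes of subgroups $M\le G$ with a nondegenerate class in $H^2(M,K^\times)$ [Mo, EG]. We call $M$ the *support* of $J$. Its order is a square and equals the rank of the tensor $R$. In particular, $J$ is trivial if and only if $J=J_{21}$. We never assume that $M$ is abelian.

**Theorem A.** *Let $J$ be a twist of $\bar{\mathbb Q}G$ with support $M$, and let $H=(\bar{\mathbb Q}G)^J$.*

1. *Every Hopf order of $H$ lies in a Hopf order $X$ with $R\in X\otimes X$.*
2. *A Hopf order $X$ of $H$ satisfies $R\in X\otimes X$ if and only if, for some $x$, the lattice $X'=xXx^{-1}$ is a Hopf order of $\bar{\mathbb Q}G$ with $(J^x)^{\pm1}\in X'\otimes X'$.*
3. *If $H$ has a Hopf order, then $\chi(1)\sqrt{|M|}$ divides $|G|$ for all $\chi\in\mathrm{Irr}(G)$.*
4. *If $H$ has a Hopf order $X$, then the twist induced by $J$ on $G/\mathrm{Fit}(G)$ is trivial. The image of $X$ in the corresponding quotient of $H$ is a group ring over $\bar{\mathbb Z}$.*

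Thus $H$ has a Hopf order exactly when $J$ is gauge equivalent to a twist defined over a Hopf order of $\bar{\mathbb Q}G$. If $\mathrm{Fit}(G)=1$, then *no* nontrivial twist has a Hopf order. The proof does not use the classification of finite simple groups.

Parts (1) and (2) settle Q5. The condition on $R$ cannot be dropped: for $G=M=C_2\times C_2$, the order $\bar{\mathbb Z}G$ does not satisfy it.

A semisimple Hopf algebra $H$ is *weakly group-theoretical* if $\mathrm{Rep}\,H$ is Morita equivalent to a nilpotent fusion category [ENO2]. This class contains all twisted group algebras, and conjecturally all semisimple Hopf algebras.

**Theorem B.** *Let $H\ne\bar{\mathbb Q}$ be a weakly group-theoretical Hopf algebra with a Hopf order. Then $H$ or $H^*$ has a commutative normal Hopf subalgebra of dimension greater than $1$. In particular:*

1. *If $H$ is simple, then $H$ or $H^*$ is the group algebra of a simple group.*
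2. *If $J$ is nontrivial and $(\bar{\mathbb Q}G)^J$ is simple, then it has no Hopf order.*

This answers Q1 negatively, for arbitrary twists. It answers Q2 negatively for weakly group-theoretical Hopf algebras. We do not settle Q2 outside that class.

**Theorem C.** *For every prime $p$ there is a lower-semisolvable semisimple Hopf algebra of $p$-power dimension with no Hopf order. It can be chosen to have a normal Hopf subalgebra that has a Hopf order, with quotient $\bar{\mathbb Q}C_p$.*

This answers Q3 and Q4 negatively.

**Method.** The idea we take from [EGKL] is that an order which is self-dual for a scalar multiple of the regular character is controlled by that scalar. We use the Drinfeld double to enlarge a Hopf order until it contains the $R$-matrix. The scalar then bounds the rank of $R$ (§2). A $p$-adic argument computes the scalar modulo the Fitting subgroup (§§3–4). An archimedean argument turns a trivial scalar into a normal Hopf subalgebra (§5).

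## 2. The projective scalar and the R-matrix

In this section $\mathcal O$ is $\bar{\mathbb Z}$, or a valuation ring of an algebraically closed field of characteristic zero, and $K$ is its fraction field. Finitely generated torsion-free $\mathcal O$-modules are free.

Let $H$ be a semisimple Hopf algebra of dimension $n$ over $K$. A *Hopf order* is a finitely generated $\mathcal O$-submodule $X$ that spans $H$ and is closed under all Hopf algebra operations. We use the following elementary facts (cf. [CM1, §1]).

* The dual lattice $X^*$ is a Hopf order of $H^*$.
* Images of $X$ in Hopf quotients, and intersections of $X$ with Hopf subalgebras, are Hopf orders.
* Elements of $X$ are integral over $\mathcal O$. Hence $X^*$ contains all characters of $H$, and dually $X$ contains all group-like elements.

Let $e_H$ be the idempotent integral of $H$ and $\rho$ the regular character, so that $e_{H^*}=\rho/n$. Define $c(X)\in\mathcal O$, up to a unit, by
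$$X\cap Ke_H=\mathcal O\,c(X)e_H .$$
Part (a) below is the projective scalar property, with relative projective element $c(X)1$ [EGKL, Theorem 1.7 and Example 5.3]. Part (b) is the resulting divisibility [EGKL, Proposition 1.9]. For Hopf orders these facts go back to [La].

**Lemma 2.1.**

(a) *Up to a unit, $c(X)c(X^*)=n$. The lattice $X$ is self-dual for the form $(a,b)\mapsto\rho(ab)/c(X)$.*

(b) *$\chi(1)$ divides $c(X)$ for every irreducible character $\chi$ of $H$.*

(c) *Let $Y$ be a Hopf order of a Hopf algebra $B$. If $f:H\to B$ is a counit-preserving algebra surjection with $f(X)\subseteq Y$, then $c(Y)$ divides $c(X)$.*

(d) *If $e_{H^*}\in X^*$, then $X=\mathcal OQ$, where $Q$ is the group of group-like elements of $H$.*

*Proof.* (a) The form $\lambda=c(X^*)\rho/n$ generates the integrals in $X^*$. By the Larson–Sweedler theorem, in its version over commutative rings [Pa], the map $a\mapsto\lambda(a\,\cdot)$ is a bijection $X\to X^*$. The preimage of $\varepsilon$ is $(n/c(X^*))e_H$. Since $\varepsilon$ generates $X^*\cap K\varepsilon$, this element generates $X\cap Ke_H$.

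(b) Up to a unit, the preimage of $\chi\in X^*$ is $(c(X)/\chi(1))e_\chi$, where $e_\chi$ is the central idempotent of $\chi$. This element lies in $X$, so it is integral.

(c) We have $f(e_H)=e_B$, so $c(X)e_B\in Y$.

(d) Here $c(X^*)$ is a unit. By (b), $H^*$ is commutative, so $H^*=K^Q$. Integrality gives $X^*\subseteq\mathcal O^Q$. Both lattices are self-dual for the regular trace form, so they are equal. ∎

**Lemma 2.2.** *If $(H,R)$ is quasitriangular, then every Hopf order $X$ lies in a Hopf order $X_R$ with $R\in X_R\otimes X_R$.*

*Proof.* The formulas defining the Drinfeld double show that $D(X)=X^{*\mathrm{cop}}\otimes X$ is a Hopf order of $D(H)$. The map
$$D(H)\to H,\qquad\varphi\otimes h\mapsto(\varphi\otimes\mathrm{id})(R)\,h$$
is a surjection of Hopf algebras (Drinfeld; see [Ra]). Let $X_R$ be the image of $D(X)$. It contains $X$. If $x_i$ and $x^i$ are dual bases of $X$ and $X^*$, then
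$$R=\sum_i x_i\otimes(x^i\otimes\mathrm{id})(R)\in X_R\otimes X_R.\qquad∎$$

**Proposition 2.3.** *Let $(H,R)$ be quasitriangular and let $r$ be the rank of $R$. If $X$ is a Hopf order with $R\in X\otimes X$, then $r$ divides $c(X^*)^2$. Consequently, if $H$ has any Hopf order, then $r\chi(1)^2$ divides $n^2$ in $\mathcal O$ for every irreducible character $\chi$.*

*Proof.* The map $f:H^*\to H$, $\varphi\mapsto(\varphi\otimes\mathrm{id})(R)$, is a counit-preserving algebra homomorphism. Its image is a Hopf subalgebra $B$ of dimension $r$. Put $Y=X\cap B$.

Since $R\in X\otimes X$, the map $f$ sends $X^*$ into $Y$. Restriction $H^*\to B^*$ sends $X^*$ into $Y^*$. By Lemma 2.1(c), both $c(Y)$ and $c(Y^*)$ divide $c(X^*)$. Their product is $r$ up to a unit, which proves the first assertion.

For the second, apply the first to $X_R$ and use Lemma 2.1(a) and (b). ∎

This proves parts (1) and (3) of Theorem A.

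## 3. Untwisting over a valuation ring

The next lemma is a special case of results of Skryabin and Van Oystaeyen [SV]. We include a short proof.

**Lemma 3.1.** *Let $L$ be a finite-dimensional Hopf algebra over a field. Let $B$ be a finite-dimensional $L$-module algebra with no nonzero nilpotent $L$-stable ideal. Then $B$ is a direct product of $L$-module algebras that have no proper nonzero stable ideals.*

*Proof.* Put $d=\dim L$, and let $\delta:B\to B\otimes L^*$ be the coaction. For a $B$-module $S$, let $\tilde S=S\otimes L^*$, with $B$ acting through $\delta$. This functor is exact. Also $\tilde B\cong B^d$, through the bijection $b\otimes f\mapsto\delta(b)(1\otimes f)$. The ideal $P_S=\mathrm{Ann}\,\tilde S$ is the largest stable ideal inside $\mathrm{Ann}\,S$.

For simple modules $S,T$, put $m_{ST}=[\tilde S:T]$ and $c_S=[B:S]>0$. Then
$$\sum_Tm_{ST}\dim T=d\dim S,\qquad\sum_Sc_Sm_{ST}=d\,c_T .$$
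Whenever $m_{ST}>0$, draw an edge $S\to T$ of weight $c_Sm_{ST}\dim T$. At each vertex the incoming and outgoing weights have the same sum. Hence every edge lies on a directed cycle. An edge $S\to T$ gives $P_S\subseteq P_T$, so in fact $P_S=P_T$.

Let $I\supseteq P_S$ be a proper stable ideal, and let $T$ be a simple $B/I$-module. Since $\tilde S$ is faithful over $B/P_S$, it has $T$ as a composition factor. Therefore $I\subseteq P_T=P_S$.

So the $P_S$ are maximal stable ideals. Their intersection lies in the radical of $B$, and hence is zero. Apply the Chinese remainder theorem. ∎

Fix a prime $p$. Let $\Omega\supseteq\mathbb Q_p$ be an algebraically closed, spherically complete valued field with value group $\mathbb R_{>0}$ [Ro, Chapter 3]. Let $\mathcal O$, $\mathfrak m$ and $k$ be its valuation ring, maximal ideal and residue field. The ring $\mathcal O$ is Henselian and $k$ is algebraically closed. Every ultrametric norm on a finite-dimensional $\Omega$-space has an orthogonal basis [BGR, §2.4.4], which we may scale to be orthonormal. In this section a bar denotes reduction modulo $\mathfrak m$.

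**Theorem 3.2.** *Let $X$ be a Hopf order over $\mathcal O$ of $H=(\Omega G)^J$, with $R\in X\otimes X$. There is a unit $x\in H$ with $\varepsilon(x)=1$ such that*
$$T(x):=(x^{-1}\otimes x^{-1})\Delta(x)J$$
*is a unit of $X\otimes X$.*

*Proof.* Put $n=|G|$. Following [Mo], let $A$ be the vector space $H^*$ with product and $H$-action
$$(a*b)(y)=(a\otimes b)(\Delta(y)J),\qquad(ha)(y)=a(yh).$$
Here $\Delta$ is the untwisted coproduct. Then $A$ is an associative $H$-module algebra with identity $\varepsilon$. Write $R=\sum R'\otimes R''$. The equation $J=J_{21}R$ gives $a*b=\sum(R''b)*(R'a)$. Since $R\in X\otimes X$, we obtain
$$U*V=V*U\quad\text{for all $X$-submodules }U,V\subseteq A.\tag{1}$$

The pointwise product of functions on $G$ is obtained by acting with $J^{-1}$ on $A\otimes A$ and then applying $*$. So an $H$-stable ideal of $A$ is a translation-invariant ideal for the pointwise product. Hence
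$$A\text{ has no proper nonzero $H$-stable ideal.}\tag{2}$$

*Step 1: a spectral norm.* Fix a submultiplicative ultrametric norm $\|\cdot\|$ on $A$. For a finitely generated $X$-submodule $U$, put
$$\|U\|=\max_{u\in U}\|u\|,\qquad\mathrm{sp}(U)=\lim_{m\to\infty}\|U^m\|^{1/m},$$
where powers are taken with respect to $*$. By (1), $(U*V)^m=U^m*V^m$ and $(U+V)^m=\sum_iU^i*V^{m-i}$. Therefore
$$\mathrm{sp}(U*V)\le\mathrm{sp}(U)\,\mathrm{sp}(V),\quad\mathrm{sp}(U+V)=\max(\mathrm{sp}(U),\mathrm{sp}(V)),\quad\mathrm{sp}(U^m)=\mathrm{sp}(U)^m .$$

It follows that $|a|=\mathrm{sp}(Xa)$ is a submultiplicative ultrametric seminorm. It satisfies $|\varepsilon|=1$, $|ha|\le|a|$ for $h\in X$, and $\mathrm{sp}(U)=\max_{u\in U}|u|$. Its null space is a proper $H$-stable ideal, so it is a norm by (2).

Let $\mathcal A$ be its closed unit ball. Since there is an orthonormal basis, $\mathcal A$ is free of rank $n$ over $\mathcal O$, and $\mathfrak m\mathcal A$ is the open unit ball. Moreover, $\mathcal A$ is an $X$-stable subring of $A$.

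*Step 2: $\bar{\mathcal A}$ has no proper nonzero $\bar X$-stable ideal.* If $a\in\mathcal A$ and $(Xa)^m\subseteq\mathfrak m\mathcal A$, then $|a|^m=\mathrm{sp}((Xa)^m)<1$. So $\bar{\mathcal A}$ has no nonzero nilpotent stable ideal, and Lemma 3.1 applies.

Suppose that the resulting product has more than one factor. Lift the identity of one factor to an idempotent $e\in\mathcal A$. The direct summands $e\mathcal A(1-e)$ and $(1-e)\mathcal Ae$ have zero reduction, so $e$ is central.

The ideal $I=\mathcal Ae$ is stable modulo $\mathfrak m$. By finite generation, $XI\subseteq I+t\mathcal A$ for some $t\in\mathfrak m$. For every $m$,
$$XI=X(I^m)\subseteq(XI)^m\subseteq I+t^m\mathcal A .$$
Hence $XI\subseteq I$, which contradicts (2).

*Step 3: the element $x$.* The operators $b\mapsto a*(hb)$, for $a\in\bar{\mathcal A}$ and $h\in\bar X$, span a subalgebra of $\mathrm{End}_k(\bar{\mathcal A})$. An invariant subspace is a stable left ideal, and such an ideal is two-sided by (1). By Step 2 and Burnside's theorem, the map
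$$\Theta:\bar{\mathcal A}\otimes\bar X\to\mathrm{End}_k(\bar{\mathcal A}),\qquad\Theta(a\otimes h)(b)=a*(hb),$$
is surjective. Both sides have dimension $n^2$, so $\Theta$ is an isomorphism of right $\bar X$-modules. Thus $\bar X^{\oplus n}\cong(\bar{\mathcal A}^*)^{\oplus n}$. By Krull–Schmidt, $\bar{\mathcal A}^*\cong\bar X$.

The lattice $\mathcal L\subseteq H$ dual to $\mathcal A$ is a right $X$-module under multiplication, and its reduction is $\bar{\mathcal A}^*$. By Nakayama's lemma, $\mathcal L=xX$ for some $x$. This element is a unit of $H$, because $\mathcal L$ spans $H$. Since $|\varepsilon|=1$, we have $\varepsilon(\mathcal L)=\mathcal O$. So we may scale $x$ to have $\varepsilon(x)=1$.

*Step 4: $T(x)$ is an integral unit.* For $a,b\in\mathcal A$ we have $(a\otimes b)(\Delta(x)J)=(a*b)(x)\in\mathcal O$. Hence $\Delta(x)J\in\mathcal L\otimes\mathcal L$, that is, $T(x)\in X\otimes X$.

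It remains to show that $\Delta(x)J(X\otimes X)=\mathcal L\otimes\mathcal L$. If not, some nonzero $\sum_ia_i\otimes b_i\in\bar{\mathcal A}\otimes\bar{\mathcal A}$ vanishes on the reduction of the left side. We may take the $a_i$ linearly independent. For $y,h\in X$, the left side contains
$$\Delta(x)J\,\Delta^J(y)(h\otimes1)=\Delta(xy)J(h\otimes1).$$
Evaluating on these elements gives $\sum_i(ha_i)*b_i=0$ for all $h\in\bar X$. Since $\Theta$ is surjective, $\sum_i\phi(a_i)*b_i=0$ for all $\phi\in\mathrm{End}_k(\bar{\mathcal A})$. This forces every $b_i$ to vanish, a contradiction. ∎

**Remark 3.3.** Suppose that $T(x)$ is a unit of $X\otimes X$, over either $\mathcal O$ or $\bar{\mathbb Z}$. Then $X'=xXx^{-1}$ is a Hopf order of $(KG)^{J^x}$, and
$$J^x=(x\otimes x)T(x)(x\otimes x)^{-1}$$
is a unit of $X'\otimes X'$. Twisting back by $(J^x)^{-1}$ shows that $X'$ is a Hopf order of $KG$.

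## 4. Completion of the proof of Theorem A

Every maximal ideal $\mathfrak p$ of $\bar{\mathbb Z}$ above $p$ is induced by an embedding $\bar{\mathbb Q}\subseteq\Omega$. For this embedding, $\mathcal O\cap\bar{\mathbb Q}=\bar{\mathbb Z}_{\mathfrak p}$.

**Proof of (4).** Put $F=\mathrm{Fit}(G)$. For a subset $N\subseteq G$, let $1_N$ be its characteristic function, extended linearly. We claim that $1_F\in X_R^*$.

Fix $\mathfrak p$. By Theorem 3.2 and Remark 3.3, some conjugate $X'=x(\mathcal OX_R)x^{-1}$ is a Hopf order of $\Omega G$. It contains $G$. We use the identity component of the corresponding finite flat group scheme. Put
$$N=\{g\in G:g-1\in\mathfrak mX'\}.$$
This is a normal subgroup of $G$. It is a $p$-group: if $y\in\mathfrak mX'$ and $(1+y)^m=1$ with $p\nmid m$, then $y$ times a unit is zero. Hence $N\le F$.

The finite commutative $\mathcal O$-algebra $X'^*\subseteq\mathcal O^G$ is a product of local rings. An element $g$ lies in $N$ exactly when evaluation at $g$ and evaluation at $1$ agree on $X'^*$ modulo $\mathfrak m$. So $1_N$ is the identity of one of the local factors. The function $1_F$ is a sum of translates of $1_N$, and therefore $1_F\in X'^*$.

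Since $1_F$ is a class function, it is a trace on $\Omega G$, so it is invariant under conjugation by $x$. Thus $1_F(X_R)\subseteq\bar{\mathbb Z}_{\mathfrak p}$. This holds for all $\mathfrak p$, which proves the claim.

Let $J_1$ be the twist induced on $G/F$, and let $\pi:H\to H_1=(\bar{\mathbb Q}[G/F])^{J_1}$ be the quotient map. The integral $e_{H_1^*}$ is the regular character of $G/F$ divided by $|G/F|$. Hence $e_{H_1^*}\circ\pi=1_F$, and the claim gives
$$e_{H_1^*}\in\pi(X_R)^*\subseteq\pi(X)^* .$$
By Lemma 2.1(d), $\pi(X)$ is a group ring. Also $c(\pi(X_R)^*)$ is a unit. By Proposition 2.3, $(\pi\otimes\pi)(R)$ has rank $1$, so $J_1$ is trivial. ∎

The same argument works at a single prime. If $H$ has a Hopf order over $\bar{\mathbb Z}_{\mathfrak p}$, then the twist induced on $G/O_p(G)$ has support of order prime to $p$.

**Proof of (2).** If $x$ exists, then $(x\otimes x)R(x\otimes x)^{-1}=(J^x)_{21}^{-1}J^x$ lies in $X'\otimes X'$. So $R\in X\otimes X$.

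For the converse we use Rumely's local-global principle [Ru]: an irreducible affine variety over $\bar{\mathbb Q}$ that has a point with coordinates in $\bar{\mathbb Z}_{\mathfrak p}$ for every $\mathfrak p$ has a point with coordinates in $\bar{\mathbb Z}$.

Let $\mathcal T$ be the set of pairs $(T,T^{-1})$ in $(H\otimes H)^2$ for which $JT^{-1}$ is a symmetric twist of $\bar{\mathbb Q}G$. It is Zariski closed. We use coordinates given by a basis of $X\otimes X$.

Symmetric twists are trivial, so they are exactly the elements
$$\Delta(x^{-1})(x\otimes x)=JT(x)^{-1}.$$
Hence $\mathcal T$ is the image of the irreducible variety $\{x\in H^\times:\varepsilon(x)=1\}$, and so it is irreducible.

For each $\mathfrak p$, Theorem 3.2 gives a point of $\mathcal T$ over $\mathcal O$. The theory of algebraically closed nontrivially valued fields is model complete [Rb], so there is also a point over $\bar{\mathbb Z}_{\mathfrak p}$. Rumely's theorem now gives $x$ such that $T(x)$ is a unit of $X\otimes X$. Apply Remark 3.3. ∎

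## 5. Simple Hopf algebras

The weakly group-theoretical property is preserved by duals and Drinfeld doubles [ENO2, Proposition 4.1], and by Galois conjugation. We use the following results.

* **(F1)** A complex weakly group-theoretical Hopf algebra admits the structure of a Kac algebra, that is, a Hopf $C^*$-algebra [GHR, Theorem 5.20 and its corollary].
* **(F2)** Let $\mathcal E=\mathrm{Rep}\,G$ be a maximal Tannakian subcategory of an integral weakly group-theoretical braided fusion category. Its centralizer $\mathcal E'$ is an equivariantization $\mathcal P^G$ of a pointed braided category $\mathcal P$ [Na, Theorem 1.1 and §2.4].
* **(F3)** An equivariantization $\mathcal P^G$ is Morita equivalent to the crossed product $\mathcal P\rtimes G$ [Ni].
* **(F4)** Fusion categories of prime-power dimension are nilpotent [ENO1, Theorem 8.28]. Nilpotency passes to fusion subcategories and to images of dominant tensor functors [GN].
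* **(F5)** Let $\mathcal K,\mathcal L$ be fusion subcategories of a braided fusion category. If $\mathcal K$ centralizes $\mathcal L_{\rm ad}$, then $\mathcal K_{\rm ad}$ centralizes $\mathcal L$ [DGNO, Proposition 3.25].

### 5.1. From integral idempotents to normal Hopf subalgebras

**Proposition 5.1.** *Let $X$ be a Hopf order of a weakly group-theoretical Hopf algebra $H$. Let $B$ be a Hopf subalgebra with $e_B\in X$. Then $e_B$ lies in a commutative normal Hopf subalgebra of $H$.*

*Proof.* For every embedding $\sigma:\bar{\mathbb Q}\to\mathbb C$, use (F1) to fix a Kac structure on $H_\sigma=\mathbb C\otimes_\sigma H$. Give $H_\sigma^*$ the dual Kac structure. The canonical element
$$W=\sum_ix_i\otimes x^i\in X\otimes X^*$$
is then unitary for every $\sigma$. Its inverse $(S\otimes\mathrm{id})(W)$ also lies in $X\otimes X^*$.

Let $E$ be a tensor product of finitely many copies of $X$ and $X^*$, possibly none. Call an idempotent $P\in X\otimes E$ *admissible* if it is self-adjoint for every $\sigma$. Let $V\subseteq H$ be the span of all slices $(\mathrm{id}\otimes\varphi)(P)$, for all $E$, all admissible $P$ and all linear forms $\varphi$ on $\bar{\mathbb Q}\otimes E$.

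Hopf subalgebras of a Kac algebra are $*$-subalgebras. So $e_B$ is admissible, and $e_B\in V$.

*Elements of $V$ commute.* Let $P\in X\otimes E$ and $P'\in X\otimes E'$ be admissible. In $X\otimes E\otimes E'$, put $u=P_{12}$, $v=P'_{13}$ and $y=uvu$.

The eigenvalues of $y$ are algebraic integers. For every $\sigma$ we have $0\le y\le1$, so all their conjugates lie in $[0,1]$. Taking norms, as in Kronecker's argument, shows that each eigenvalue is $0$ or $1$. Since $y$ is self-adjoint, $y^2=y$. For any fixed $\sigma$,
$$(vu-uvu)^*(vu-uvu)=y-y^2=0 .$$
So $vu=uvu$ is self-adjoint, and $uv=vu$. Slicing this identity proves the assertion.

*$V$ is a subcoalgebra.* If $P$ is admissible, so is $(\Delta\otimes\mathrm{id})(P)\in X\otimes(X\otimes E)$. So is the element obtained from it by exchanging the first two factors. Hence
$$\Delta(V)\subseteq(V\otimes H)\cap(H\otimes V)=V\otimes V .$$

*$V$ is stable under the adjoint action.* If $P$ is admissible, so is $W_{13}P_{12}W_{13}^{-1}\in X\otimes E\otimes X^*$. Slice it by $\varphi$ and by evaluation at $h\in H$. The result is $\sum h_{(1)}aS(h_{(2)})$, where $a=(\mathrm{id}\otimes\varphi)(P)$.

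The subalgebra generated by $V$ is therefore a commutative sub-bialgebra that is stable under the adjoint action. Since $H$ is finite-dimensional, it is a normal Hopf subalgebra. ∎

### 5.2. Orders without constant quotients

Say that a Hopf order *has a constant quotient* if it maps onto a group ring $\bar{\mathbb Z}Q$, with $Q\ne1$, as a Hopf algebra.

Suppose that $Y$ has no constant quotient. Then every Hopf map $Y\to\bar{\mathbb Z}Q$ is trivial. Indeed, its image is a Hopf order of $\bar{\mathbb Q}Q_1$ for some subgroup $Q_1\le Q$. The image contains $Q_1$ and lies in $\bar{\mathbb Z}Q_1$. So it equals $\bar{\mathbb Z}Q_1$, and $Q_1=1$.

**Lemma 5.2.** *Let $L$ be a semisimple Hopf algebra with a Hopf order $Y$ that has no constant quotient. Let $\Gamma$ be a finite group, and let $\Phi:\mathrm{Rep}\,\Gamma\to\mathcal Z(\mathrm{Rep}\,L)$ be a fully faithful tensor functor. Then $L$ acts trivially on $\Phi(V)$ for every $V\in\mathrm{Rep}(\Gamma/\mathrm{Fit}(\Gamma))$.*

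*Proof.* The image of $\Phi$ in $\mathcal Z(\mathrm{Rep}\,L)=\mathrm{Rep}\,D(L)$ corresponds to a Hopf quotient of $D(L)$. This quotient is a twist of $\bar{\mathbb Q}\Gamma$. The subcategory $\mathrm{Rep}(\Gamma/\mathrm{Fit}(\Gamma))$ corresponds to a further quotient. By Theorem A(4), the image of $D(Y)$ in the latter is a group ring. The map from $Y\subseteq D(Y)$ to this group ring is trivial. ∎

**Proposition 5.3.** *Let $X$ be a Hopf order of a weakly group-theoretical Hopf algebra $H$. If neither $X$ nor $X^*$ has a constant quotient, then $\mathrm{Rep}\,H$ is nilpotent.*

*Proof.* The order $D(X)$ is generated by $X$ and $X^{*\mathrm{cop}}$, so it has no constant quotient.

Put $\mathcal Z=\mathrm{Rep}\,D(H)$. Take $\mathcal E=\mathrm{Rep}\,G$ and $\mathcal E'=\mathcal P^G$ in $\mathcal Z$ as in (F2). Then $\mathcal E'=\mathrm{Rep}\,L$ for a Hopf quotient $L$ of $D(H)$. The image of $D(X)$ in $L$ has no constant quotient.

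Let $N$ be the abelian group of isomorphism classes of simple objects of $\mathcal P$, and put $\Gamma=N\rtimes G$. We define a functor $\Phi:\mathrm{Rep}\,\Gamma\to\mathcal Z(\mathcal P^G)$.

The underlying object of $\Phi(V)$ is $V\otimes\mathbf 1$, with the equivariant structure given by the action of $G$ on $V$. Let $Z=\bigoplus_{a\in N}Z_a$ be the isotypic decomposition in $\mathcal P$ of an equivariant object. The half-braiding of $\Phi(V)$ with $Z$ acts on $V\otimes Z_a$ by $a\otimes\mathrm{id}$. It is multiplicative in $Z$, and it is equivariant because $gag^{-1}=g(a)$ in $\Gamma$.

Every $a\in N$ occurs in some equivariant object. So the morphisms $\Phi(V)\to\Phi(V')$ are exactly the linear maps that commute with both $G$ and $N$. Thus $\Phi$ is a fully faithful tensor functor.

By Lemma 5.2, $G$ acts trivially on every representation of $\Gamma/\mathrm{Fit}(\Gamma)$. Hence $G\le\mathrm{Fit}(\Gamma)$. Also $N\le\mathrm{Fit}(\Gamma)$, so $\Gamma$ is nilpotent.

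By (F3), $\mathcal E'$ is Morita equivalent to a pointed category $\mathrm{Vec}_\Gamma^\omega$. This category is a Deligne product of pointed categories over the Sylow subgroups of $\Gamma$. By (F4), $\mathcal Z(\mathcal E')\simeq\mathcal Z(\mathrm{Vec}_\Gamma^\omega)$ is nilpotent. Hence $\mathcal E'$ and its subcategory $\mathcal E$ are nilpotent.

Write $\mathcal C^{(i)}$ for the iterated adjoint subcategories of $\mathcal C$. Choose $m$ with $\mathcal E^{(m)}=\mathrm{Vec}$, so that $\mathcal Z$ centralizes $\mathcal E^{(m)}$. Applying (F5) $m$ times gives $\mathcal Z^{(m)}\subseteq\mathcal E'$. So $\mathcal Z$ is nilpotent, and therefore so is $\mathrm{Rep}\,H$. ∎

### 5.3. Proof of Theorem B

Suppose that $X^*$ maps onto $\bar{\mathbb Z}Q$ with $Q\neq1$. Then $X$ contains $\bar{\mathbb Z}^Q$, and hence the non-scalar idempotent integral of $B=\bar{\mathbb Q}^Q$. Proposition 5.1 gives the required Hopf subalgebra of $H$. If $X$ has a constant quotient, the same argument applies to $H^*$.

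Otherwise $\mathrm{Rep}\,H$ is nilpotent by Proposition 5.3, so it is faithfully graded by a group $U\ne1$. The central idempotents of the graded components span a central Hopf subalgebra $\bar{\mathbb Q}^U$ of $H$. This proves the main assertion.

(1) If $H$ is simple, so is $H^*$. One of them is therefore commutative, and so equals $\bar{\mathbb Q}^S$ for a simple group $S$.

(2) Suppose that $H=(\bar{\mathbb Q}G)^J$ is simple and has a Hopf order. If $H$ is commutative, then $G$ is abelian and $H=\bar{\mathbb Q}G$, so $G$ has prime order. Otherwise $H\cong\bar{\mathbb Q}S$ with $S$ simple, by (1). Then $\mathrm{Rep}\,G\simeq\mathrm{Rep}\,S$ has no proper nontrivial fusion subcategory, so $G$ is simple.

If $G$ has prime order, then $M=1$, because $|M|$ is a square. If $G$ is nonabelian simple, Theorem A(4) applies. In both cases $J$ is trivial. ∎

## 6. Proof of Theorem C

Put $q=8$ if $p=2$, $q=9$ if $p=3$, and $q=p$ otherwise. Then Euler's function satisfies $\phi(q)>2$. Let
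$$P=C_q\wr C_p=V\rtimes\langle s\rangle,\qquad V=C_q^{\,p},\qquad G=P\times P .$$
Put $s_1=(s,1)$, $s_2=(1,s)$ and $M=\langle s_1,s_2\rangle$. For a primitive $p$-th root of unity $\zeta$, consider the bicharacter twist
$$J=\frac1p\sum_{i,j=0}^{p-1}\zeta^{-ij}\,s_1^i\otimes s_2^j .$$

Suppose that $H=(\bar{\mathbb Q}G)^J$ has a Hopf order $X$. By Lemma 2.2 we may assume that $R\in X\otimes X$.

The projections $\pi_1,\pi_2:G\to P$ satisfy $(\pi_i\otimes\pi_i)(J)=1\otimes1$. They therefore define Hopf surjections $H\to\bar{\mathbb Q}P$. The images $X_i=\pi_i(X)$ are Hopf orders of $\bar{\mathbb Q}P$, so they contain $P$. Since $(\pi_1\otimes\pi_2)(J_{21})=1\otimes1$, for every $v\in V$ we have
$$(v\otimes v)\,(\pi_1\otimes\pi_2)(R)=\frac1p\sum_{i,j}\zeta^{-ij}\,vs^i\otimes vs^j\ \in\ X_1\otimes X_2.\tag{3}$$

Let $v$ generate the first factor of $V$. Let $\lambda$ be the linear character of $V$ that sends $v$ to a primitive $q$-th root of unity $\xi$ and is trivial on the other factors. The induced character $\chi=\mathrm{Ind}_V^P\lambda$ vanishes outside $V$, and $\chi(v)=\xi+p-1$. Applying $\chi\otimes\chi\in X_1^*\otimes X_2^*$ to (3) gives
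$$\frac{(\xi-1+p)^2}{p}\in\bar{\mathbb Z}.$$
Normalize a $p$-adic valuation so that $p$ has valuation $1$. Then $\xi-1$ has valuation $1/\phi(q)$. The displayed number therefore has valuation $2/\phi(q)-1<0$. This is a contradiction, so $H$ has no Hopf order.

Since $G$ is a $p$-group, there is a chain $M=G_0\lhd G_1\lhd\dots\lhd G_t=G$ with all indices equal to $p$. Put $H_i=(\bar{\mathbb Q}G_i)^J$. The projection $\tau:H_i\to\bar{\mathbb Q}[G_i/G_{i-1}]$ satisfies
$$(\mathrm{id}\otimes\tau)(J)=1\otimes1,\qquad(\tau\otimes\mathrm{id})(J)=1\otimes1 .$$
So its left and right coinvariants both equal $H_{i-1}$, and we obtain exact sequences
$$\bar{\mathbb Q}\to H_{i-1}\to H_i\to\bar{\mathbb Q}C_p\to\bar{\mathbb Q}.$$
As $H_0=\bar{\mathbb Q}M$, every $H_i$ is lower-semisolvable. The algebra $H_0$ has a Hopf order and $H_t=H$ does not. The first $H_i$ without a Hopf order has all the stated properties. ∎
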